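\documentclass{article}
\usepackage{amsfonts,amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{condition}[theorem]{Condition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\pv}{p\text{-var}}

\begin{document}

\title{A Note on Geometric Rough Paths in Banach Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Every continuous path in the free nilpotent group over a Banach space is shown to be a uniform limit of signatures of polygonal paths whose oscillation, on every time interval, is at most a constant times that of the given path. The constant depends only on the step of the group. Hence the approximation theorem of Friz and Victoir \cite{FV06} holds in all Banach spaces and for all $p$, and a weakly geometric $p$-rough path is always a geometric $q$-rough path for $q>p$. This answers a question of \cite{BGLY}.

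We then obtain the optimal constant: the smooth approximations of a weakly geometric $p$-rough path can be given exactly its $p$-variation or H\"older norm. This holds for every $p$ and every Banach space if the group carries the norm given by logarithmic coordinates. It holds for every homogeneous norm if $p$ is not an integer, or if $p>1$ and the dimension is finite.
\end{abstract}

\section*{Introduction}

In the theory of T. Lyons \cite{Ly}, a differential equation
\begin{equation*}
dy_t=f(y_t)\,dx_t,
\end{equation*}
driven by a signal $x$ in a Banach space $V$, is solved once $x$ has been enhanced to a path of finite $p$-variation in $G^{[p]}(V)$, the free nilpotent group of step $[p]$. Such group valued paths are now called weakly geometric $p$-rough paths. The geometric $p$-rough paths are the limits, in $p$-variation, of signatures of smooth paths, and it is to these that identities of ordinary calculus extend by continuity.

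When $\dim V<\infty$, Friz and Victoir \cite{FV06} proved that a weakly geometric $p$-rough path is a uniform limit of signatures of smooth paths with bounded $p$-variation. It is therefore a geometric $q$-rough path for all $q>p$. They have the same result for H\"older norms, and for controls subject to a condition $(H_p)$. Their approximations follow sub-Riemannian geodesics and increase the Carnot--Carath\'eodory $p$-variation by a factor at most $3^{1-1/p}$ \cite[Section 5.2]{FV10}.

In infinite dimension the Carnot--Carath\'eodory norm is in general not comparable with the tensor norms \cite{GNS}, and this argument is lost. Boedihardjo, Geng, Lyons and Yang \cite{BGLY} raised the question whether some weakly geometric rough path fails to be geometric for every exponent. Parts of the theory have had to be proved again without approximation \cite{BGLY,CDLL}. The best result that we know of is due to Grong, Nilssen and Schmeding \cite{GNS}: over a Hilbert space with a Schatten tensor norm, and for $1/3<\beta<\alpha<1/2$, a weakly geometric $\alpha$-H\"older rough path is a geometric $\beta$-H\"older rough path.

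\bigskip

Here we treat all Banach spaces, all tensor norms and all exponents. The first section fixes the algebraic setting. The second section provides a substitute for geodesics, namely a H\"older version of Chow's theorem whose constant does not depend on the dimension. In the third section we prove (Theorem \ref{osc}) that any \emph{continuous} $G^m(V)$-valued path $Y$ is a uniform limit of signatures of polygonal paths $y_n$ with
\begin{equation*}
\|S_m(y_n)_{s,t}\|\le C_m\max_{s\le a\le b\le t}\|Y_{a,b}\|\qquad\text{for all }s\le t.
\end{equation*}
One sequence thus serves for all $p$ and all controls, with no condition $(H_p)$. The theorem of Friz and Victoir follows in every Banach space, with its uniform bound at the exponent $p$ itself (Theorem \ref{smooth}).

In the fourth section we find smooth approximations with
\begin{equation*}
\|S_m(y_n)\|_{\pv}=\|Y\|_{\pv},
\end{equation*}
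and likewise for H\"older norms (Theorem \ref{sharp}). To our knowledge this is new even for $V=\mathbb R^2$. A condition on the homogeneous norm is needed only when $p$ is an integer and $\dim V=\infty$. The fifth section extends the characterizations of Wiener and Ciesielski type given in \cite{FV06}.

Unless more is said, the letter $C$ stands for constants which depend only on $m$.

\section{Algebraic Preliminaries}

The setting is that of \cite{BGLY,CDLL,GNS}.

\subsection{Free Nilpotent Groups over a Banach Space}

Let $V$ be a real Banach space whose algebraic tensor powers carry norms with $|a\otimes b|\le|a||b|$, and let $V^{\otimes i}$ be their completions. The truncated tensor algebra $T^{(m)}(V)=\bigoplus_{i=0}^mV^{\otimes i}$, with projections $\pi_i$, is a Banach algebra for $|a|=\sum_i|\pi_ia|$. We write its product as $ab$, and put $\delta_ra=\sum_ir^i\pi_ia$. We say that $a$ has degree $\le k$ if $\pi_ia=0$ for $i>k$, and that $a$ and $b$ agree up to level $k$ if $\pi_ia=\pi_ib$ for $i\le k$.

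Let $V_1=V$ and let $V_{i+1}$ be the linear span of $[V,V_i]$. With closures taken in $V^{\otimes i}$, set
\begin{equation*}
\mathcal G^m(V)=\overline{V_1}\oplus\dots\oplus\overline{V_m},\qquad G^m(V)=\exp\mathcal G^m(V).
\end{equation*}
Elements of $\overline{V_m}$ are central. Elements of $\exp(V_1\oplus\dots\oplus V_m)$ are said to have \emph{finite rank}. They form a dense subgroup of $G^m(V)$, and each lies in $G^m(F)$ for some finite dimensional $F\subset V$.

\subsection{Homogeneous Norms and Gauges}

Our reference norm on $G^m(V)$ is
\begin{equation*}
N(g)=\max_{1\le i\le m}|\pi_ig|^{1/i}.
\end{equation*}
It satisfies $N(gh)\le N(g)+N(h)$ and $N(g^{-1})\le CN(g)$. We put $d(g,h)=N(g^{-1}h)$. On bounded sets, $d(g,h)$ is uniformly small if and only if $|g-h|$ is, so there is only one notion of uniform convergence.

\begin{definition}
A gauge is a function $\|\cdot\|:G^m(V)\to[0,\infty)$ which lies between two positive multiples of $N$, is uniformly continuous on bounded sets, and satisfies $\|\delta_rg\|=r\|g\|$ for $r>0$.
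\end{definition}

Every subadditive homogeneous norm equivalent to $N$ is a gauge. If $\dim V<\infty$, this includes the Carnot--Carath\'eodory norm. Another gauge is the logarithmic norm of \cite{FV06,LV},
\begin{equation*}
\|g\|_{\mathcal L}=\max_{1\le i\le m}|\pi_i\log g|^{1/i}.
\end{equation*}

\begin{condition}
A gauge satisfies $(A)$ if $\|g\exp(\pi_m\log h)\|^m\le\|g\|^m+\|h\|^m$ for all $g,h\in G^m(V)$.
\end{condition}

The gauge $\|\cdot\|_{\mathcal L}$ satisfies $(A)$, because $\log(g\exp z)=\log g+z$ for central $z$. So does $N$ if $m=2$ and the norm of $V^{\otimes2}$ is invariant under transposition, because $\pi_2\log h$ is the antisymmetric part of $\pi_2h$.

\subsection{Signatures}

Paths are continuous, defined on $[0,1]$, and start at the neutral element. A $V$-valued path is \emph{piecewise linear} if it is affine on each interval of a finite subdivision. It is \emph{polygonal} if it equals $\gamma\circ\varphi$, with $\gamma$ piecewise linear and $\varphi$ a continuous non-decreasing map of $[0,1]$ onto itself. For $y$ of bounded variation, $S_m(y)_{s,t}\in G^m(V)$ is the collection of its iterated integrals over $[s,t]$. The number $N(S_m(y)_{s,t})$ is at most the length of $y$ on $[s,t]$. We use two classical theorems.

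\begin{itemize}
\item Chow's theorem \cite[Theorem 7.28]{FV10}: each $g\in G^m(V)$ of finite rank equals $S_m(\gamma)_{0,1}$ for a piecewise linear $\gamma$.
\item Lyons' extension theorem \cite[Theorem 2.2.1]{Ly}, in the following form: if $y$ is piecewise linear, $k\le m$, and $N(S_k(y)_{s,t})\le L(t-s)^{1/k}$ for all $s<t$, then $N(S_m(y)_{s,t})\le CL(t-s)^{1/k}$ for all $s<t$.
\end{itemize}

\section{Group Valued Paths}

For a $G^m(V)$-valued path $Y$ and $I=[s,t]$, we write $Y_I=Y_{s,t}=Y_s^{-1}Y_t$ and $|I|=t-s$. A subdivision is identified with its finite family of closed intervals.

\subsection{Variation, Modulus and H\"older Norms}

A control is a continuous superadditive function $\omega(s,t)\ge0$ which vanishes on the diagonal. Given a gauge and $p\ge1$, we let $\|Y\|_{\omega,p}$ be the least $L$ such that $\|Y_{s,t}\|\le L\omega(s,t)^{1/p}$ for all $s<t$, and
\begin{equation*}
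\|Y\|_{\pv}^p=\sup_D\sum_{I\in D}\|Y_I\|^p.
\end{equation*}
The spaces $C^{\omega,p}(G^m(V))$ and $C^{\pv}(G^m(V))$ consist of the paths for which these are finite. Replacing $\|Y_I\|$ by $d(X_I,Y_I)$ defines $d_{\omega,p}(X,Y)$ and $d_{\pv}(X,Y)$. The closures, for these distances, of the signatures of smooth paths are $C^{0,\omega,p}(G^m(V))$ and $C^{0,\pv}(G^m(V))$. With $d_\infty(X,Y)=\sup_Id(X_I,Y_I)$ we have, for $q>p$,
\begin{equation}\label{interp}
d_{q\text{-var}}\le d_\infty^{1-p/q}d_{\pv}^{p/q}.
\end{equation}
We denote by $\omega_Y(s,t)$ the $p$-th power of the $p$-variation of $Y$ on $[s,t]$, for the gauge $N$. If $Y\in C^{\pv}(G^m(V))$, it tends to $0$ uniformly as $t-s\to0$ \cite[Proposition 5.8]{FV10}.

When an exponent $\alpha\in(0,1]$ has been fixed, we put
\begin{equation*}
\widehat Y_{s,t}=\delta_{(t-s)^{-\alpha}}Y_{s,t},\qquad \|Y\|_{\alpha;r}=\sup_{0<t-s\le r}\|\widehat Y_{s,t}\|,\qquad\|Y\|_\alpha=\|Y\|_{\alpha;1}.
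\end{equation*}
Thus $\|Y\|_\alpha$ is the $\alpha$-H\"older norm. All these norms are lower semicontinuous under pointwise convergence.

\begin{lemma}\label{scales}
Let $X^n\to X$ uniformly.\newline
(i) For each $r>0$, $\limsup_n\|X^n\|_\alpha\le\max\{\|X\|_\alpha,\limsup_n\|X^n\|_{\alpha;r}\}$.\newline
(ii) If $\sup_n\|X^n\|_{\alpha'}<\infty$ for some $\alpha'>\alpha$, then $\widehat X^n_{s,t}\to\widehat X_{s,t}$ uniformly in $s<t$. In particular $\|X^n\|_\alpha\to\|X\|_\alpha$.
\end{lemma}

\begin{proof}
On $\{t-s\ge r\}$ the rescaled increments are bounded and converge uniformly, which gives (i). In (ii) their gauges are moreover $O(r^{\alpha'-\alpha})$ on $\{t-s\le r\}$.
\end{proof}

\subsection{Translations}

Translation by a Lie algebra valued path is a known operation, see for instance \cite{BFPP}. We need only an elementary case. Let $W$ be a $G^m(V)$-valued path and $u:[0,1]\to\mathcal G^m(V)$ a step function. Define
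\begin{equation*}
W^u_t=U_tW_t,\qquad\text{where }\dot U_t=U_t\,W_tu_tW_t^{-1},\quad U_0=1.
\end{equation*}
Since $W_tu_tW_t^{-1}\in\mathcal G^m(V)$, this is again a $G^m(V)$-valued path. Iterating the equation gives
\begin{equation}\label{dyson}
W^u_{s,t}=W_{s,t}+\sum_{n=1}^m\int_{s<r_1<\dots<r_n<t}W_{s,r_1}u_{r_1}W_{r_1,r_2}\cdots u_{r_n}W_{r_n,t}\,dr.
\end{equation}
So $W\mapsto W^u$ is continuous for uniform convergence. By differentiation, $(W^u)^v=W^{u+v}$. If $y$ is piecewise linear, then $S_m(y)=1^{\dot y}$, where $1$ is the constant path. If $z$ has values in $\overline{V_m}$, then $W^z_t=W_t\exp\int_0^tz$.

\begin{lemma}\label{pert}
Let $K$ be an interval, $r>0$, and $|\delta_rW_{a,b}|\le B$ for all $[a,b]\subset K$. Then
\begin{equation*}
|\delta_r(Z_K-W_K)|\le B(e^{BE}-1)
\end{equation*}
in each of the following cases.\newline
(i) $Z$ is any path, $D$ is a subdivision of $K$, and $E=\sum_{J\in D}|\delta_r(Z_J-W_J)|$.\newline
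(ii) $Z=W^u$ and $E=\int_K|\delta_ru_t|\,dt$.
\end{lemma}

\begin{proof}
In case (i), expand $Z_K=\prod_J(W_J+e_J)$, where $e_J=Z_J-W_J$. Adjacent factors $W_J$ multiply to a single increment of $W$, so a term with $n$ factors $e_J$ contains $n+1$ increments, some possibly trivial. After dilation these terms contribute at most $B^{n+1}E^n/n!$. In case (ii) the same bound is read from (\ref{dyson}).
\end{proof}

\subsection{A Dimension Free Chow Theorem}

It is classical that a drift in a bracket direction can be produced by small fast loops \cite{SL}. In our setting the length of these loops is not controlled by the norm of the drift. We therefore cut the drift into many small portions and produce each on its own time scale, an idea familiar from Nash's construction \cite{Na}. A H\"older norm is a supremum over scales, so the costs of the portions do not add up.

\begin{lemma}\label{drift}
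Let $m\ge2$ and $\alpha=1/m$, and fix a gauge. Let $X=S_m(y)^z$, where $y$ is piecewise linear and $z$ is a $V_m$-valued step function. For all $L>\|X\|_\alpha$ and $\varepsilon>0$, there is a piecewise linear $x$ such that
\begin{equation*}
S_m(x)_{0,1}=X_1,\qquad\sup_t|S_m(x)_{0,t}-X_t|<\varepsilon,\qquad\|S_m(x)\|_\alpha<L.
\end{equation*}
\end{lemma}

\begin{proof}
Let $\bar z_{s,t}$ be the mean of $z$ on $[s,t]$. Then $\widehat X_{s,t}=\widehat{S_m(y)}_{s,t}\exp\bar z_{s,t}$, and the first factor tends to $1$ uniformly as $t-s\to0$. Also $\|\exp(\theta\bar z_{s,t})\|=\theta^\alpha\|\exp\bar z_{s,t}\|$ for $\theta\ge0$. By uniform continuity there are $r_0,\sigma>0$ and $L'<L$ such that
\begin{equation}\label{room}
\|g\exp(\theta\bar z_{s,t})\|\le L'\quad\text{if }N(g)\le\sigma,\ 0\le\theta\le1,\ t-s\le r_0.
\end{equation}
For each of the finitely many values $\zeta$ of $z$, choose a piecewise linear $\gamma_\zeta$ with signature $\exp\zeta$. Let $\Lambda$ bound their Lipschitz constants, so that $|\zeta|^\alpha\le\Lambda$. Fix an integer $M$ with $5\Lambda M^{-\alpha}\le\sigma/2$.

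We construct piecewise linear paths $y_0=y,y_1,\dots,y_M$ such that $X^j=S_m(y_j)^{(1-j/M)z}$ satisfies
\begin{equation*}
X^j_1=X_1,\qquad\|X^j\|_\alpha<L,\qquad\sup_t|X^{j}_t-X^{j-1}_t|<\varepsilon/M\quad(j\ge1).
\end{equation*}
Then $x=y_M$ will do.

Suppose that $y_j$ is known, with Lipschitz constant $\Lambda_j$. Let $D$ be a subdivision such that $z$ has a constant value $\zeta(I)$ inside each $I\in D$. On the first half of $I$, let $y_{j+1}$ perform the increments of $y_j|_I$ at double speed. On the second half, let it run through the loop $(|I|/M)^\alpha\gamma_{\zeta(I)}$. The signature of this loop is the central element $\exp(|I|\zeta(I)/M)$. Hence, if $s,t$ are points of $D$,
\begin{equation*}
S_m(y_{j+1})_{s,t}=S_m(y_j)_{s,t}\exp\Big(\frac1M\int_s^tz\Big),
\end{equation*}
so $X^{j+1}=X^j$ at the points of $D$. For such $s,t$, the norm $N$ of this increment is at most $\Lambda_j(t-s)+\Lambda M^{-\alpha}(t-s)^\alpha$. If $s,t$ lie in one interval of $D$, the length of $y_{j+1}$ on $[s,t]$ is at most twice this expression. Cutting a general interval into at most three pieces, we obtain
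\begin{equation}\label{loops}
N(S_m(y_{j+1})_{s,t})\le2\Lambda_j(t-s)+5\Lambda M^{-\alpha}(t-s)^\alpha.
\end{equation}
This bound does not depend on $D$. So $X^{j+1}\to X^j$ uniformly as the mesh of $D$ tends to $0$.

Choose $0<r\le r_0$ with $2\Lambda_jr^{1-\alpha}\le\sigma/2$. By (\ref{room}) and (\ref{loops}), $\|X^{j+1}\|_{\alpha;r}\le L'$ for every $D$. By Lemma \ref{scales}(i), $\|X^{j+1}\|_\alpha<L$ when the mesh is small enough.
\end{proof}

\begin{proposition}\label{chow}
Let $1\le k\le m$ and let $g\in G^k(V)$ have finite rank. There is a piecewise linear path $\gamma_g$ with $S_k(\gamma_g)_{0,1}=g$ and
\begin{equation*}
N(S_m(\gamma_g)_{s,t})\le CN(g)(t-s)^{1/k}\quad\text{for all }s<t.
\end{equation*}
\end{proposition}

\begin{proof}
We may assume $g\neq1$. For $k=1$ take a straight line. For $k\ge2$, let $y$ be the path given by induction for the projection of $g$ to $G^{k-1}(V)$. Then $g=S_k(y)_{0,1}\exp z$ with $z\in V_k$ and $|z|\le CN(g)^k$. The $G^k(V)$-valued path $S_k(y)^z$ ends at $g$, and its $1/k$-H\"older norm for the gauge $N$ is at most $CN(g)$. Apply Lemma \ref{drift} in $G^k(V)$, and then the extension theorem.
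\end{proof}

\begin{remark}
The exponent cannot be improved in general. Take $k=2$ and an infinite dimensional Hilbert space with the Hilbert--Schmidt tensor norm. With an exponent above $1/2$, Young's inequality would bound the trace norm of every antisymmetric tensor of finite rank by a fixed multiple of its Hilbert--Schmidt norm.
\end{remark}

\section{The Spaces $C^{\pv}(G^m(V))$ and $C^{\omega,p}(G^m(V))$}

In this section the gauge is $N$. We fix a non-constant $G^m(V)$-valued path $Y$, and define its oscillation on an interval $I$ by
\begin{equation*}
\rho(I)=\max_{[a,b]\subset I}N(Y_{a,b}),\qquad\rho(\emptyset)=0.
\end{equation*}
The function $\rho$ increases with $I$, is subadditive on adjacent intervals, and tends to $0$ uniformly as $|I|\to0$.

\subsection{Choice of a Subdivision}

The path $\gamma_g$ is controlled only in $1/k$-H\"older norm. It can replace $Y$ only on intervals where $Y$ is itself rough enough. The following notion expresses this.

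\begin{definition}
Let $\mathcal H_k(I)=\inf_D\sum_{J\in D}\rho(J)^k$, the infimum being over subdivisions of $I$. We call $I$ $k$-thick if $\mathcal H_k(I)\ge\rho(I)^k/2$, and $k$-thin otherwise.
\end{definition}

Every interval is $1$-thick, and a thin interval has positive oscillation.

\begin{lemma}\label{onestep}
Let $j\ge2$ and $\varepsilon,\eta>0$. Every interval $A$ has a subdivision $Q$ such that\newline
(i) $\rho(I)\le\varepsilon$ for all $I\in Q$;\newline
(ii) $\sum_{I\in Q,\,I\subset K}\rho(I)^i\le\rho(K)^i$ for all $i\ge j$ and all intervals $K\subset A$ with $\rho(K)\le\varepsilon$;\newline
(iii) the sum of $\rho(I)^j$ over the $j$-thin $I\in Q$ is at most $\eta$.
\end{lemma}

\begin{proof}
Consider the subdivisions which satisfy (i). Among those for which $\sum\rho(I)^j$ is within $\eta/2$ of the infimum, let $Q$ have the fewest intervals. If (ii) failed for $i=j$, merging the intervals contained in $K$ would preserve (i) and reduce both the sum and the number of intervals. The case $i>j$ follows, as $\rho(I)\le\rho(K)$. Finally, each $j$-thin $I$ can be subdivided so as to reduce the sum by $\rho(I)^j/2$ or more. This gives (iii).
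\end{proof}

\begin{proposition}\label{subdiv}
Let $0<\varepsilon\le1$. There are a subdivision $P$ of $[0,1]$ and integers $1\le k(I)\le m$ such that each $I\in P$ is $k(I)$-thick with $\rho(I)\le\varepsilon$, and such that for $2\le j\le m$ and every interval $K$,
\begin{equation}\label{packing}
\sum_{I\in P,\ I\subset K,\ k(I)<j}\rho(I)^j\le C\min\{\varepsilon,\rho(K)^j\}.
\end{equation}
\end{proposition}

\begin{proof}
For $m=1$ any fine subdivision will do. Let $m\ge2$ and $F_{m+1}=\{[0,1]\}$. For $j=m,m-1,\dots,2$ in turn, subdivide each $A\in F_{j+1}$ by Lemma \ref{onestep} with exponent $j$. Put the $j$-thick pieces in $P$, with $k(I)=j$, and let $F_j$ be the family of $j$-thin pieces. At the end, put the members of $F_2$ in $P$, with $k(I)=1$. At stage $j$ the family $F_{j+1}$ is finite and its members have positive oscillation. So we can take $\eta$ small enough to have
\begin{equation}\label{small}
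\sum_{B\in F_j}\rho(B)^j\le\varepsilon^j,\qquad\sum_{B\in F_j}\rho(B)^j\le\rho(A)^j\quad\text{for all }A\in F_{j+1}.
\end{equation}

We first claim that for every interval $K$,
\begin{equation}\label{claim1}
\sum_{B\in F_j}\rho(B\cap K)^j\le\min\{\varepsilon,4\rho(K)^j\}.
\end{equation}
The bound by $\varepsilon$ follows from (\ref{small}). So does the other bound, if $\rho(K)>\varepsilon$ or if $K$ contains a member of $F_{j+1}$. Otherwise $K$ meets the interior of at most two members $A$ of $F_{j+1}$. Lemma \ref{onestep}(ii), applied to $K\cap A$, shows that the $B$ contained in $K$ contribute at most $2\rho(K)^j$. At most two other $B$ contribute, and (\ref{claim1}) follows.

Next we claim that if $K\subset B\in F_j$, with $2\le j\le m$, and $i\ge j$, then
\begin{equation}\label{claim2}
\sum_{I\in P,\ I\subset K}\rho(I)^i\le3^{j-2}\rho(K)^i.
\end{equation}
For $j=2$ this is clear, since $B\in P$. For $j>2$, let $Q$ be the subdivision of $B$ made at stage $j-1$. Its members belong to $P$ or to $F_{j-1}$. By induction the left side is at most $3^{j-3}\sum_{B'\in Q}\rho(B'\cap K)^i$. Since $\rho(K)\le\varepsilon$, Lemma \ref{onestep}(ii) bounds the last sum by $3\rho(K)^i$, counting the two end intervals. This proves (\ref{claim2}).

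Each $I\in P$ with $k(I)<j$ lies in a member of $F_j$. So (\ref{packing}) follows from (\ref{claim2}), applied to each $B\cap K$, and (\ref{claim1}).
\end{proof}

\subsection{Approximation with Controlled Oscillation}

\begin{theorem}\label{osc}
There is a constant $C_m$, depending only on $m$, with the following property. For every Banach space $V$ and every continuous $G^m(V)$-valued path $Y$, there are polygonal paths $y_n$ such that\newline
(i) $N(S_m(y_n)_{s,t})\le C_m\max_{s\le a\le b\le t}N(Y_{a,b})$ for all $n$ and all $s\le t$;\newline
(ii) $S_m(y_n)$ converges uniformly to $Y$.
\end{theorem}

\begin{proof}
We may assume that $Y$ is not constant. Take $\varepsilon$ and $P$ as in Proposition \ref{subdiv}. We define a polygonal path $y$ by its increments on each $I=[a,b]\in P$. If $\rho(I)=0$, then $y$ is constant on $I$. Otherwise let $k=k(I)$, and choose $g=g_I\in G^k(V)$ of finite rank with
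\begin{equation}\label{rank}
|\pi_jg-\pi_jY_I|\le\rho(I)^j/\#P\qquad(1\le j\le k).
\end{equation}
Then $N(g)\le2\rho(I)$. In the manner of Frostman's lemma, put
\begin{equation*}
\varphi(t)=\mathcal H_k([a,t])/\mathcal H_k(I),\qquad t\in I.
\end{equation*}
This function increases from $0$ to $1$. Since $\mathcal H_k([a,t])\le\mathcal H_k([a,s])+\rho([s,t])^k$ and $I$ is $k$-thick,
\begin{equation*}
0\le\varphi(t)-\varphi(s)\le2\rho([s,t])^k/\rho(I)^k.
\end{equation*}
In particular $\varphi$ is continuous. Set $y_t-y_a=\gamma_g(\varphi(t))$, with $\gamma_g$ from Proposition \ref{chow}, and write $X=S_m(y)$. Then
\begin{equation}\label{inside}
N(X_{s,t})\le C\rho([s,t])\qquad\text{for }[s,t]\subset I\in P.
\end{equation}

Now let $e_I=X_I-Y_I$. For $j\le k(I)$ the component $\pi_je_I$ is bounded by (\ref{rank}). For $j>k(I)$ we have $|\pi_je_I|\le C\rho(I)^j$ by (\ref{inside}). Hence (\ref{packing}) gives, for every union $K$ of consecutive intervals of $P$,
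\begin{equation}\label{errors}
\sum_{I\subset K}|\pi_je_I|\le C\min\{\varepsilon,\rho(K)^j\}\qquad(1\le j\le m).
\end{equation}
If $\rho(K)>0$, apply Lemma \ref{pert}(i) with $W=Y$, $r=1/\rho(K)$ and $B=m+1$. By (\ref{errors}) we have $E\le C$, so $N(X_K)\le C\rho(K)$. This also holds if $\rho(K)=0$. Any interval is made of such a $K$ and at most two pieces covered by (\ref{inside}). Thus $y$ satisfies (i).

Finally apply Lemma \ref{pert}(i) with $r=1$, $B=\sup_{s\le t}|Y_{s,t}|$ and $K=[0,a]$, where $a$ is a point of $P$. We get $|X_a-Y_a|\le B(e^{CB\varepsilon}-1)$. For $t\in[a,b]\in P$, both $N(X_{a,t})$ and $N(Y_{a,t})$ are at most $C\varepsilon$. So $X\to Y$ uniformly as $\varepsilon\to0$.
\end{proof}

\subsection{Smooth Approximations}

Following \cite{FV06}, a non-zero control satisfies $(H_p)$ if there is $H$ such that
\begin{equation*}
\frac{\omega(a,b)}{(b-a)^p}\le H\frac{\omega(s,t)}{(t-s)^p}\qquad\text{for }a\le s<t\le b.
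\end{equation*}
The H\"older control $t-s$ does so with $H=1$.

\begin{theorem}\label{smooth}
Let $V$ be a Banach space, $m\ge1$ and $p\ge1$.\newline
(i) A path $Y$ is in $C^{\pv}(G^m(V))$ if and only if it is a uniform limit of signatures $S_m(y_n)$ of smooth paths, bounded in $p$-variation. One can have $\|S_m(y_n)\|_{\pv}\le C_m\|Y\|_{\pv}$.\newline
(ii) Let $\omega$ be any control. A path $Y$ is in $C^{\omega,p}(G^m(V))$ if and only if it is a uniform limit of signatures $S_m(y_n)$ of polygonal paths, bounded for $\|\cdot\|_{\omega,p}$. One can have $\|S_m(y_n)\|_{\omega,p}\le C_m\|Y\|_{\omega,p}$.\newline
(iii) If $\omega$ satisfies $(H_p)$, the paths in (ii) can be taken smooth, or piecewise linear, with a constant depending only on $m$ and $H$.
\end{theorem}

\begin{proof}
The conditions are sufficient by lower semicontinuity. The paths of Theorem \ref{osc} satisfy the bounds in (i) and (ii), because $\rho([s,t])\le\|Y\|_{\omega,p}\omega(s,t)^{1/p}$ and $\sum_{I\in D}\rho(I)^p\le\|Y\|_{\pv}^p$. It remains to reparametrize them, which we do as in \cite{FV06}.

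Let $y$ be polygonal. Let $D$ be a subdivision on each interval of which $y$ moves monotonically along a segment; its mesh can be arbitrarily small. Let $\psi$ be either the identity, or a fixed smooth non-decreasing map of $[0,1]$ onto itself which is constant near $0$ and near $1$. Put
\begin{equation}\label{yD}
y^D_t=y_a+\psi\Big(\frac{t-a}{b-a}\Big)(y_b-y_a),\qquad t\in[a,b]\in D.
\end{equation}
This path is piecewise linear, respectively smooth. It describes the same polygon as $y$, so $S_m(y^D)$ and $S_m(y)$ have the same $p$-variation and coincide at the points of $D$. For $[s,t]\subset[a,b]\in D$,
\begin{equation}\label{cell}
N(S_m(y^D)_{s,t})\le|\psi'|_\infty\frac{t-s}{b-a}\,|y_b-y_a|.
\end{equation}
So $S_m(y^D)\to S_m(y)$ uniformly as the mesh tends to $0$, and (i) follows. Under $(H_p)$, the right side of (\ref{cell}) is at most $|\psi'|_\infty H^{1/p}\|S_m(y)\|_{\omega,p}\omega(s,t)^{1/p}$. Cutting a general interval into three pieces gives (iii).
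\end{proof}

\begin{corollary}
Over any Banach space, a weakly geometric $p$-rough path is a geometric $q$-rough path for every $q>p$.
\end{corollary}

\begin{proof}
If $[q]>[p]$, the path is identified as usual with its Lyons extension. This has finite $p$-variation and takes values in $G^{[q]}(V)$ \cite[Corollary 3.9]{CDLL}. Apply Theorem \ref{smooth}(i) with $m=[q]$, and then (\ref{interp}).
\end{proof}

\section{The Optimal Constant}

We now fix an arbitrary gauge, $p>1$ and $\alpha=1/p$.

\begin{theorem}\label{sharp}
Assume one of the following:\newline
(a) $p\notin\{2,\dots,m\}$;\newline
(b) $p=m$ and the gauge satisfies $(A)$;\newline
(c) $\dim V<\infty$.\newline
Then every $G^m(V)$-valued path $Y$ with $\|Y\|_\alpha<\infty$ is a uniform limit of signatures of smooth paths $y_n$ such that
\begin{equation*}
\|S_m(y_n)\|_\alpha=\|Y\|_\alpha\quad\text{for all }n.
\end{equation*}
The same statement holds with $\|\cdot\|_{\pv}$ in place of $\|\cdot\|_\alpha$.
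\end{theorem}

By lower semicontinuity, no constant smaller than $1$ is possible.

\begin{remark}
For rough paths one has $m=[p]$. With the gauge $\|\cdot\|_{\mathcal L}$, cases (a) and (b) then cover every $p>1$ and every Banach space. For $p=m=1$ this gauge is the norm of $V$, and the conclusion follows by linear interpolation, mollification and scaling.
\end{remark}

The proof improves the constant of Theorem \ref{smooth} by using that theorem on a smaller path. We shrink $Y$ to $\delta_\lambda Y$, with $\lambda<1$ close to $1$, and restore its increments along a fine grid by a small translation. The resulting path is close to $Y$, and is cheaper to approximate unless the best constant is already $1$.

\subsection{Restoring an Endpoint}

\begin{lemma}\label{solve}
Let $\sup_{s\le t}|Z_{s,t}|\le B$, let $g\in G^m(V)$ satisfy $|g-Z_1|\le\varepsilon\le1$, and let $k\le m$. There is a constant $\xi\in\mathcal G^m(V)$ of degree $\le k$ such that $Z^\xi_1$ and $g$ agree up to level $k$. It satisfies $|\xi|\le C(B,m)\varepsilon$ and $\pi_1\xi=\pi_1(g-Z_1)$.
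\end{lemma}

\begin{proof}
Start from $\xi=0$, and suppose that $Z^\xi_1$ and $g$ agree up to level $j-1$. Then
\begin{equation*}
\zeta=\pi_j(g-Z_1^\xi)=\pi_j\log\big((Z^\xi_1)^{-1}g\big)
\end{equation*}
lies in $\overline{V_j}$, and $|\zeta|\le C(B,m)\varepsilon$ by Lemma \ref{pert}(ii). By (\ref{dyson}), adding $\zeta$ to $\xi$ adds $\zeta$ to level $j$ of $Z_1^\xi$ and does not change the lower levels.
\end{proof}

Let $k=\min\{m,[p]\}$, and let $\mathcal B$ be the set of paths $W$ with $\|W\|_\alpha\le1$.

\begin{proposition}\label{correct}
Assume (a), (b) or (c). For $\lambda<1$ close to $1$ and $W\in\mathcal B$, there is a step function $u=u'+z$, of degree $\le k$, such that\newline
(i) $(\delta_\lambda W)^u_1$ and $W_1$ agree up to level $k$;\newline
(ii) $\sup_t|u_t|\to0$ as $\lambda\to1$, uniformly in $W$;\newline
(iii) $u'$ has degree $<p$, and $z\in\overline{V_m}$ is a constant, which is zero except in case (b);\newline
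(iv) $\|g\exp(\theta z)\|^p\le\|g\|^p+\theta\beta(\lambda)$ for all $g\in G^m(V)$ and $\theta\ge0$, where $\beta(\lambda)=1-\lambda^p+o(1-\lambda)$ does not depend on $W$.
\end{proposition}

\begin{proof}
When $z=0$, (iv) holds with $\beta(\lambda)=1-\lambda^p$.

\emph{Case (a).} Here $k<p$. Apply Lemma \ref{solve} to $Z=\delta_\lambda W$ and $g=W_1$.

\emph{Case (b).} Put $\eta=1-\lambda$ and $Z=\delta_\lambda W$. Let $\ell=\log W_1$, $\Delta=\ell-\delta_\lambda\ell$ and $\Theta=\mathrm{ad}_{\delta_\lambda\ell}$. All estimates below are uniform in $W\in\mathcal B$. We have $\Delta=O(\eta)$, so the formula for the derivative of the exponential gives
\begin{equation*}
W_1Z_1^{-1}=1+\frac{e^\Theta-1}{\Theta}\Delta+O(\eta^2).
\end{equation*}
The power series $f(x)=1/x-1/(e^x-1)$ satisfies $(e^x-1)/x=1+(e^x-1)f(x)$. Let $b$ be $f(\Theta)\Delta$ with its component of degree $m$ removed, and let $a=\Delta-\pi_m\Delta-b$. Then $a$ and $b$ have degree $<m$ and are $O(\eta)$. Since $\Theta$ vanishes on $\overline{V_m}$,
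\begin{equation*}
\frac{e^\Theta-1}{\Theta}\Delta=\Delta+(e^\Theta-1)b=a+Z_1bZ_1^{-1}+\pi_m\Delta.
\end{equation*}
With $\kappa=\eta^{1/2}$, set
\begin{equation*}
v=\kappa^{-1}a\,\mathbf 1_{[0,\kappa]}+\kappa^{-1}b\,\mathbf 1_{[1-\kappa,1]}+\pi_m\Delta.
\end{equation*}
Then $\sup|v|=O(\eta^{1/2})$ and $\int|v|=O(\eta)$. Also $Z_t=1+O(\kappa^\alpha)$ on $[0,\kappa]$, and $Z_t=Z_1+O(\kappa^\alpha)$ on $[1-\kappa,1]$. Therefore
\begin{equation*}
Z^v_1Z_1^{-1}=1+\int_0^1Z_tv_tZ_t^{-1}dt+O(\eta^2)=W_1Z_1^{-1}+O(\eta^{1+\alpha/2}).
\end{equation*}
Lemma \ref{solve}, applied to $Z^v$, gives $\xi=O(\eta^{1+\alpha/2})$ such that $u=v+\xi$ satisfies (i) and (ii). The component of degree $m$ of $u$ is the constant
\begin{equation*}
z=(1-\lambda^m)\pi_m\ell+\pi_m\xi.
\end{equation*}
Apply $(A)$ first with $h=\delta_rW_1$, where $r^m=\theta(1-\lambda^m)$, and then with $h=\exp(\theta\pi_m\xi)$. Since $\|W_1\|\le1$ and $\xi=o(\eta)$, this gives (iv).

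\emph{Case (c).} By case (a) we may assume $p=k\ge2$. We project to $G^k(V)$ and work there. Let $\mathcal U$ be the space of $\mathcal G^k(V)$-valued step functions of degree $<k$. We combine a non-singular control with compactness, as Bellingeri, Gassiat and Nouaille do for Young translations \cite{BGN}. The additional point here is that the control must be small.

We claim that for every path $W$ there is an arbitrarily small $u^0\in\mathcal U$ such that $W^{u^0}_1=W_1$ and such that $v\mapsto\log(W_1^{u^0+v}W_1^{-1})$, $v\in\mathcal U$, has a surjective differential at $0$.

Let $w=\pi_1W$ and let $e_1,\dots,e_\nu$ be a basis of $V$. Choose successively real step functions $f_1,\dots,f_\nu$, with primitives $F_i(t)=\int_0^tf_i$, so that
\begin{equation}\label{orth}
\int_0^1f_i(t)W_te_iW_t^{-1}dt=0,\qquad\int_0^1F_jf_i=0\quad(j<i),
\end{equation}
and so that $F_i$ is not in the span of $1$, the coordinates of $w$, and $F_1,\dots,F_{i-1}$. This is possible because (\ref{orth}) imposes finitely many linear conditions on $f_i$, while the last requirement excludes a finite dimensional space. The first level of (\ref{orth}) gives $F_i(1)=0$. By integration by parts, $\int F_jf_i=0$ for all $i,j$.

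Every linear form on a finite dimensional space of continuous functions is integration against a step function. So there are real step functions $h_i$ with $\int h_i=0$, $\int h_iw=0$ and $\int h_iF_j=\mathbf 1_{i=j}$. Let $a>0$. If a path $Z$ has first level $w+a\sum_jF_je_j$ and $\zeta\in V_{k-1}$, then
\begin{equation}\label{bracket}
\int_0^1h_i(t)Z_t\zeta Z_t^{-1}dt=\int_0^1h_i(t)\big(\zeta+[\pi_1Z_t,\zeta]\big)dt=a[e_i,\zeta].
\end{equation}

Put $u^1=a\sum_if_ie_i$. By (\ref{orth}), $W_1^{u^1}=W_1+O(a^2)$ as $a\to0$, with equality at level $1$. If $k=2$, the error is $a^2\sum_{i,j}(\int F_jf_i)\,e_j\otimes e_i=0$, and we take $u^0=u^1$.

If $k\ge3$, Lemma \ref{solve} gives $\xi=O(a^2)$, of degree $<k$ and with $\pi_1\xi=0$, such that $W_1^{u^1+\xi}$ and $W_1$ agree up to level $k-1$. Their difference lies in $V_k$, so
\begin{equation*}
W_1-W_1^{u^1+\xi}=\sum_i[e_i,\zeta_i],\qquad\zeta_i\in V_{k-1},\quad\zeta_i=O(a^2).
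\end{equation*}
Translate further by $u^2=a^{-1}\sum_ih_i\zeta_i$. Terms of order two or more in $u^2$ vanish, as $2(k-1)>k$. By (\ref{bracket}), $u^0=u^1+\xi+u^2$ satisfies $W_1^{u^0}=W_1$.

In both cases $u^0=O(a)$, and (\ref{bracket}) applies to $Z=W^{u^0}$. The differential in the claim is $v\mapsto\int Z_tv_tZ_t^{-1}dt$. Its range contains $V_k$ by (\ref{bracket}). It sends a constant $v\in V_j$, $j<k$, to $v$ plus terms of higher degree. So it is surjective, and the claim is proved.

Now fix $\varepsilon>0$. Given $W$, take $u^0$ with $\sup|u^0|<\varepsilon$, and restrict $v$ to a finite dimensional subspace on which the differential is bijective. The expression $\log(Z_1^{u^0+v}g^{-1})$ is a polynomial in $v$ whose coefficients depend continuously on the path $Z$ and on $g$. By the implicit function theorem, for all $(Z,g)$ near $(W,W_1)$ there is $u\in\mathcal U$ with $\sup|u|<2\varepsilon$ and $Z_1^u=g$. The set $\{(W,W_1):W\in\mathcal B\}$ is compact by the Arzel\`a--Ascoli theorem, so this holds on a uniform neighbourhood of it. That neighbourhood contains all the pairs $(\delta_\lambda W,W_1)$ once $\lambda$ is close to $1$. This proves (i) and (ii), with $z=0$.
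\end{proof}

\subsection{Proof of Theorem \ref{sharp}}

\begin{proof}[The H\"older norm]
For a path $X$, let $c(X)$ be the infimum of $\liminf_l\|S_m(y_l)\|_\alpha$ over all sequences of piecewise linear paths with $S_m(y_l)\to X$ uniformly. By a diagonal argument, $c$ is lower semicontinuous under uniform convergence, and a finite value of $c$ is attained as a limit along some sequence. By scaling we may assume $\|Y\|_\alpha=1$. Then $c(Y)<\infty$ by Theorem \ref{smooth}(iii). We show that $c(Y)\le1$.

\emph{Step 1: the corrected path.} Fix $\lambda$ close to $1$, and $n\ge1$. For $0\le i<n$, the path $W^i_t=\delta_{n^\alpha}Y_{i/n,(i+t)/n}$ lies in $\mathcal B$. Let $u^i$ be given for it by Proposition \ref{correct}, and put
\begin{equation*}
u_t=n\,\delta_{n^{-\alpha}}u^i_{nt-i}\quad\text{for }\frac in\le t<\frac{i+1}n,\qquad Z^n=(\delta_\lambda Y)^u.
\end{equation*}
By (\ref{dyson}), $\delta_{n^\alpha}Z^n_{i/n,(i+t)/n}=(\delta_\lambda W^i)^{u^i}_t$. Since $u^i$ has degree $\le p$, we have $\int_{J}|\delta_{|J|^{-\alpha}}u^i|\le\sup|u^i|$ for each $J\subset[0,1]$. So Lemma \ref{pert}(ii) shows that, for every interval $J$ contained in a cell $[i/n,(i+1)/n]$,
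\begin{equation}\label{tau}
|\pi_j(Z^n_J-Y_J)|\le\tau(\lambda)|J|^{j\alpha}\qquad(1\le j\le m).
\end{equation}
Here $\tau(\lambda)$ does not depend on $n$, and tends to $0$ as $\lambda\to1$. If $J$ is a whole cell, the left side vanishes for $j\le k$. If $k<j\le m$, then $j\alpha\ge([p]+1)\alpha>1$.

Cut an interval $K$ into whole cells and at most two other pieces, and apply Lemma \ref{pert}(i) with $r=|K|^{-\alpha}$. By (\ref{tau}) and the two remarks after it, $E\le2m\tau(\lambda)$. By uniform continuity of the gauge,
\begin{equation}\label{global}
\sup_n\|Z^n\|_\alpha^p\le1+\tau'(\lambda),\qquad\text{where }\tau'(\lambda)\to0\text{ as }\lambda\to1.
\end{equation}
With $r=1$ and $K=[0,t]$ we find instead $E=O(n^{-\alpha}+n^{1-([p]+1)\alpha})$. Hence, for fixed $\lambda$, $Z^n\to Y$ uniformly.

\emph{Step 2: the gain at small scales.} Keep $\lambda$ and $n$ fixed, and let $q\ge1$ be the largest integer smaller than $p$. Write $u=u'+z$, where $u'$ has degree $\le q$ and $z$ is a $\overline{V_m}$-valued step function which vanishes except in case (b). In that case $n\delta_{n^{-\alpha}}$ is the identity on $\overline{V_m}$. So all values of $z$ satisfy Proposition \ref{correct}(iv).

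Choose piecewise linear $y_l$ with $S_m(y_l)\to Y$ uniformly and $\|S_m(y_l)\|_\alpha\to c(Y)$. Put
\begin{equation*}
R^l=(\delta_\lambda S_m(y_l))^{u'},\qquad X^l=(R^l)^z.
\end{equation*}
Then $X^l\to Z^n$ uniformly. By Lemma \ref{pert}(ii), uniformly in $l$,
\begin{equation*}
\widehat R^l_{s,t}=\delta_\lambda\widehat{S_m(y_l)}_{s,t}+O\big((t-s)^{1-q\alpha}\big).
\end{equation*}
Moreover $\widehat X^l_{s,t}=\widehat R^l_{s,t}\exp\bar z_{s,t}$, where $\bar z_{s,t}$ is a convex combination of values of $z$. Repeated use of (iv) gives $\|\widehat X^l_{s,t}\|^p\le\|\widehat R^l_{s,t}\|^p+\beta(\lambda)$. Apply Lemma \ref{scales}(i), let $r\to0$, and use (\ref{global}). We obtain
\begin{equation}\label{mu}
\limsup_l\|X^l\|_\alpha^p\le\mu(\lambda):=\max\{1+\tau'(\lambda),\ \lambda^pc(Y)^p+\beta(\lambda)\}.
\end{equation}

\emph{Step 3: $c(X^l)\le\|X^l\|_\alpha$.} The path $R^l$ is the translate of the constant path by the step function $\lambda\dot y_l+u'$, which has degree $\le q$. By Lemma \ref{pert}(ii) with $r=|K|^{-1/q}$, it is $1/q$-H\"older. Theorem \ref{smooth}(iii) gives piecewise linear $x_i$ such that $S_m(x_i)\to R^l$ uniformly, with bounded $1/q$-H\"older norms. Choose $V_m$-valued step functions $z_i\to z$ uniformly, with $z_i=0$ if $z=0$.

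Since $1/q>\alpha$, Lemma \ref{scales}(ii) shows that the rescaled increments of $S_m(x_i)^{z_i}$ converge uniformly to those of $X^l$. So their $\alpha$-H\"older norms converge. We have $c(S_m(x_i)^{z_i})\le\|S_m(x_i)^{z_i}\|_\alpha$, trivially if $z_i=0$ and by Lemma \ref{drift} in case (b). Step 3 follows from the lower semicontinuity of $c$.

\emph{Step 4: conclusion.} Let $l\to\infty$ and then $n\to\infty$. By (\ref{mu}), Step 3 and lower semicontinuity, $c(Y)^p\le\mu(\lambda)$ for all $\lambda$ close to $1$. Suppose that $c(Y)>1$. For $\lambda$ close enough to $1$ we then have $1+\tau'(\lambda)<c(Y)^p$ and
\begin{equation*}
c(Y)^p-\lambda^pc(Y)^p-\beta(\lambda)=(1-\lambda^p)(c(Y)^p-1)-o(1-\lambda)>0.
\end{equation*}
This is a contradiction. Hence there are piecewise linear $y_n$ with $S_m(y_n)\to Y$ uniformly and $\|S_m(y_n)\|_\alpha\to1$.

For a piecewise linear $y$, the smooth paths $y^D$ of (\ref{yD}) are uniformly Lipschitz. By Lemma \ref{scales}(ii) we may therefore take the $y_n$ smooth. Dividing $y_n$ by $\|S_m(y_n)\|_\alpha$ finishes the proof.
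\end{proof}

\begin{proof}[The $p$-variation norm]
We use the usual change of time. Assume $\|Y\|_{\pv}=1$, and let $\varphi(t)$ be the $p$-th power of the $p$-variation of $Y$ on $[0,t]$, for our gauge. Then $\|Y_{s,t}\|^p\le\varphi(t)-\varphi(s)$.

As the gauge need not be subadditive, we check that $\varphi$ is continuous. For each $\varepsilon>0$ there is $C_\varepsilon$ such that
\begin{equation*}
\|gh\|^p\le(1+\varepsilon)\|g\|^p+C_\varepsilon N(h)^p.
\end{equation*}
This follows from homogeneity and uniform continuity if $N(h)/N(g)$ is small, and from equivalence with $N$ otherwise. Hence $\varphi(s)\le\varphi(t)\le(1+\varepsilon)\varphi(s)+C_\varepsilon\omega_Y(s,t)$ for $s<t$, and $\varphi$ is continuous.

It follows that $Y=\widetilde Y\circ\varphi$, where $\|\widetilde Y\|_\alpha\le1$. Let $x_n$ be the smooth paths just constructed for $\widetilde Y$. Let $\varphi_n$ be the Bernstein polynomials of $\varphi$; they are non-decreasing, fix $0$ and $1$, and converge uniformly to $\varphi$. Then $y_n=x_n\circ\varphi_n$ is smooth, $S_m(y_n)\to Y$ uniformly, and
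\begin{equation*}
\|S_m(y_n)\|_{\pv}=\|S_m(x_n)\|_{\pv}\le\|S_m(x_n)\|_\alpha\le1.
\end{equation*}
By lower semicontinuity these norms tend to $1$, and we normalize as before.
\end{proof}

\section{The Spaces $C^{0,\pv}(G^m(V))$ and $C^{0,\omega,p}(G^m(V))$}

We return to the gauge $N$. For $\dim V<\infty$, the following characterizations are due to Friz and Victoir \cite{FV06}. Their method applies in any dimension once Theorem \ref{osc} is available.

\begin{theorem}
Let $V$ be a Banach space and $p>1$.\newline
(i) A path $Y\in C^{\pv}(G^m(V))$ lies in $C^{0,\pv}(G^m(V))$ if and only if
\begin{equation*}
w_Y(r)=\sup_{\mathrm{mesh}(D)\le r}\ \sum_{[s,t]\in D}\omega_Y(s,t)\to0\quad\text{as }r\to0.
\end{equation*}
(ii) Let $\omega$ satisfy $(H_p)$, and let $(t-s)/\omega(s,t)^{1/p}\to0$ uniformly as $t-s\to0$. A path $Y\in C^{\omega,p}(G^m(V))$ lies in $C^{0,\omega,p}(G^m(V))$ if and only if
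\begin{equation*}
\vartheta_Y(r)=\sup_{0<t-s\le r}\frac{N(Y_{s,t})}{\omega(s,t)^{1/p}}\to0\quad\text{as }r\to0.
\end{equation*}
\end{theorem}

\begin{proof}
Signatures of smooth paths are Lipschitz, so they satisfy both conditions. The conditions pass to the closures because $N(Y_I)\le N(X_I)+d(X_I,Y_I)$.

Conversely, let $y_n$ be given by Theorem \ref{osc}. A subdivision has at most $1/r$ intervals of length greater than $r$. On the other intervals we use $d(S_m(y_n)_I,Y_I)\le C\rho(I)$. This gives
\begin{equation*}
d_{\pv}(S_m(y_n),Y)^p\le r^{-1}d_\infty(S_m(y_n),Y)^p+C^pw_Y(r).
\end{equation*}
So, under the condition in (i), $S_m(y_n)\to Y$ in $p$-variation. The smooth paths $y_n^D$ have the same length as $y_n$. By (\ref{interp}), their signatures converge to $S_m(y_n)$ in $p$-variation as the mesh tends to $0$. This proves (i).

For (ii), choose $D_n$ with mesh tending to $0$ such that $X^n=S_m(y_n^{D_n})\to Y$ uniformly. Once the mesh is below $r$, the argument after (\ref{cell}) gives $\vartheta_{X^n}(r)\le C(m,H)\vartheta_Y(r)$. By $(H_p)$, $\omega(s,t)$ is bounded below by a positive number on $\{t-s\ge r\}$. Hence $\limsup_nd_{\omega,p}(X^n,Y)\le C(m,H)\vartheta_Y(r)$, and we let $r\to0$.
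\end{proof}

\section{Conclusion}

Weakly geometric and geometric rough paths are related in every Banach space exactly as they are in $\mathbb R^d$. We have used neither separability nor any approximation property of $V$, and each of our approximating paths lies in a finite dimensional subspace. Thus a property of smooth finite dimensional paths which is stable under limits in $q$-variation, for some $q>p$, holds for all weakly geometric $p$-rough paths.

Two questions about constants remain open here. First, when $\dim V=\infty$ and $p\in\{2,\dots,m\}$, we obtain the constant $1$ only for $p=m$ and under condition $(A)$. In the other cases Theorem \ref{smooth} gives a finite constant, and we do not know whether it can be lowered to $1$. Second, we do not know the best constant in Theorem \ref{osc}.

\end{document}
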